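\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{minors*}{Theorem on Maximal Minors}
\newtheorem*{Pfaffians*}{Theorem on sub--maximal Pfaffians}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bernstein--Sato polynomials via Schur complements]
{Bernstein--Sato polynomials for maximal minors and sub--maximal Pfaffians
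via Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of L\H{o}rincz, Raicu, Walther and Weyman
for the $b$-functions of the generic ideals of maximal minors and of sub-maximal
Pfaffians. One argument covers both families. Its tools are Schur complements,
Euler's identity and Stokes' theorem. As a by-product, we prove a strict
inclusion of $\D$-modules which those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a polynomial ring over $\C$, with Weyl algebra $\D$. The
\defi{Bernstein--Sato polynomial}, or \defi{$b$-function}, of a non-zero $f\in S$
is the monic polynomial $b(s)$ of least degree such that
$b(s)f^s\in\D[s]\cdot f^{s+1}$. Budur, Musta\c{t}\u{a} and Saito \cite{BMS}
attached a similar polynomial $b_I(s)$ to every non-zero ideal $I\subset S$ (see
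Section~\ref{subsec:bfun}). To compute it one has to produce a functional
equation, and then show that none of its factors can be removed. L\H{o}rincz,
Raicu, Walther and Weyman did this for two families of ideals
\cite[Thms.~4.1 and~3.9]{LRWW}, and the purpose of this note is to give a simpler
proof of their results.

\begin{minors*}[Theorem~\ref{thm:main}, case (M)]
For $m\geq n\geq 1$, the ideal $I$ of $n\times n$ minors of the generic
$m\times n$ matrix has
\[b_I(s)=\prod_{i=m-n+1}^{m}(s+i).\]
\end{minors*}

\begin{Pfaffians*}[Theorem~\ref{thm:main}, case (P)]
For $n\geq 1$, the ideal $I$ of $2n\times 2n$ Pfaffians of the generic
skew-symmetric matrix of size $2n+1$ has
\[b_I(s)=\prod_{i=0}^{n-1}(s+2i+3).\]
\end{Pfaffians*}

In \cite{LRWW} the functional equation is obtained from the Cauchy decompositions,
Cayley identities, Capelli elements and the Fourier transform. All roots but one
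are then found by induction, using the local and product properties of
$b$-functions. The last root requires a non-vanishing theorem for local cohomology
in the case of Pfaffians, and a study of $\mathfrak{sl}_n$-invariant differential
operators in the case of minors. L\H{o}rincz \cite[Thm.~1.7]{Lor} treats powers of
the ideal of maximal minors by the same argument. Another route is offered by
Musta\c{t}\u{a}'s theorem \cite[Thm.~1.1]{Mus} that $(s+1)b_I(s)$ is the
$b$-function of $\sum y_if_i$, where the $f_i$ generate $I$. It reduces the
Pfaffian case and the case $m=n+1$ to the known $b$-functions of a generic Pfaffian
and a generic determinant, but gives no such reduction for general $m$.

We use none of these results. Our starting point is that the generators of $I$ are
homogeneous in the entries of the Schur complement of a pivot block. There are $n$
sizes of pivot, and Euler's identity gives one linear factor for each size. To see
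that this factor cannot be removed, we specialize an arbitrary functional equation
and integrate it over a compact cycle in the space of Schur complements. One side
integrates to zero by Euler's identity and Stokes' theorem. The other side is the
value of $b(s)$ at the expected root, times a non-zero volume.

Several of the ideas have precedents. From \cite{LRWW} we take the specialization
of the exponents to integers, as well as the choice of the minors $f_0,f_{ij}$ and
of the exponent $-1$ for $f_{ij}$ in (\ref{eq:h}). The Schur complement of a
smallest pivot also appears there, in the induction. Using the Euler operator to
split off one factor at a time is close to the computations for semi-invariants in
\cite[Secs.~2.2--2.3]{Lor}, which build on \cite{SS} and rest on a multiplicity one
property. Our lower bound is an analogue, for ideals, of Walther's criterion
\cite[Thm.~4.12]{Wal}, which detects a root for a homogeneous polynomial by a
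non-zero cohomology class. The unitary cycle $\Sigma$ below is the one in the
Cauchy formulas of Bochner and Hua \cite{Boc,Hua}. We prove what we need about it.

\subsection*{Organization}
Section~\ref{sec:prelim} sets up a common notation for the two families, proves one
lemma of linear algebra, and recalls the definition of $b_I(s)$. The upper and lower
bounds are in Section~\ref{sec:bounds}. In Section~\ref{sec:main} we combine them,
and we deduce \cite[Conj.~4.2]{LRWW}.

\subsection*{Notation and conventions}
We put $[N]=\{1,\dots,N\}$. The sum of the entries of a tuple $\ul c$ is $|\ul c|$,
and $f^{\ul c}=\prod_i f_i^{c_i}$. On a space with coordinates $x_a$, the wedge
product of all the $dx_a$, in some fixed order, is denoted $dx$. Statements in
\cite{LRWW,Lor} are numbered as in the arXiv versions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minors and Pfaffians}\label{subsec:setup}
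We treat the following two cases simultaneously.
\begin{itemize}
\item[(M)] $\eps=1$ and $m\geq n\geq 1$. The space $X_{m,n}$ consists of the
$m\times n$ matrices, $p=\det$, and $g*x=gx$.
\item[(P)] $\eps=2$ and $m=2n+1\geq 3$. The space $X_{m,n}$ consists of the
skew-symmetric $m\times m$ matrices, $p=\Pf$, and $g*x=gxg^t$.
\end{itemize}
In both cases $\dim X_{m,n}=mn$. As coordinates we use the matrix entries, keeping
only those above the diagonal in case (P). From now on $S$ and $\D$ are the
coordinate ring and the Weyl algebra of $X_{m,n}$, and $\ell=\eps n$.

By a \defi{$k$-minor} we mean the value of $p$ on an $\eps k\times\eps k$ submatrix,
which must be principal in case (P). It is a form of degree $k$, and the only
$0$-minor is $1$. The ideal $I$ is generated by the $n$-minors $f_K$, which we index
by their sets of rows $K\subseteq[m]$, $|K|=\ell$. Both theorems say that $b_I(s)$
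equals
\[\beta(s)=\prod_{k=0}^{n-1}(s+m-\eps k).\]

The $f_K(x)$ are the coordinates of a vector in $\bigwedge^{\ell}\C^m$: the wedge
product of the columns of $x$ in case (M), and
$\frac{1}{n!}(\sum_{i<j}x_{ij}\,e_i\wedge e_j)^n$ in case (P). This gives the
Cauchy--Binet formula
\begin{equation}\label{eq:CB}
f_K(g*x)=\sum_{|L|=\ell}\det(g_{K,L})\cdot f_L(x),
\end{equation}
in which $g$ may be rectangular and $x$ may have any number of rows.

\subsection{Schur complements}\label{subsec:schur}
Fix $0\leq k<n$, and let $m'=m-\eps k$ and $n'=n-k$. Write the generic matrix of
$X_{m,n}$ in block form, with $A$ of size $\eps k\times\eps k$, and set
\[x=\begin{pmatrix}A&B\\ C&E\end{pmatrix},\qquad \varphi=p(A),\qquad z=E-CA^{-1}B.\]
The matrix $z$ takes values in $X_{m',n'}$, and we denote its $m'n'$ coordinates by
$z_a$. Let $w$ be the collection of coordinates of $x$ that lie outside $E$, and let
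$R=\C[w,\varphi^{-1}]$. Since $z-E$ depends only on $w$, the pair $(w,z)$ is a system
of coordinates on $\{\varphi\neq 0\}$, and $S_\varphi=R[z]$. In these coordinates
$\p_{z_a}$ is the usual partial derivative with respect to the corresponding entry
of $E$, so $\p_{z_a}\in\D$. When $k=0$ we have $\varphi=1$, $z=x$ and $R=\C$.

\begin{lemma}\label{lem:schur}
With the notation above:
\begin{itemize}
\item[(a)] If $\psi$ is a $j$-minor of $z$, then $\varphi\psi$ is the $(k+j)$-minor
of $x$ whose rows and columns are those of $A$ together with those of $\psi$.
\item[(b)] Every $f_K\in R[z]$ is homogeneous of degree $n'$ in $z$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[x=g\cdot\begin{pmatrix}A&0\\0&z\end{pmatrix}\cdot g',\qquad
g=\begin{pmatrix}\Id&0\\ CA^{-1}&\Id\end{pmatrix},\qquad
g'=\begin{pmatrix}\Id&A^{-1}B\\0&\Id\end{pmatrix}.\]
Here $g$ and $g'$ have entries in $R$ and determinant $1$, and $g'=g^t$ in case (P).
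For (a), factor the relevant square submatrix of $x$ in the same way and apply $p$.

By (\ref{eq:CB}), $f_K(x)$ is an $R$-linear combination of the $f_L(\diag(A,z))$. If
$L\supseteq[\eps k]$, then $f_L(\diag(A,z))$ is $\varphi$ times an $n'$-minor of $z$.
Otherwise it is zero: the submatrix indexed by $L$ has its first $k$ columns
supported on fewer than $k$ rows in case (M), and it is block diagonal with a
skew-symmetric block of odd size $2k-1$ in case (P). This proves (b).
\end{proof}

Both bounds will use Euler's identity in the form
\begin{equation}\label{eq:euler}
\sum_a\p_{z_a}(z_a u)=(m'n'+\delta)\,u\qquad\text{whenever}\qquad
\sum_a z_a\p_{z_a}u=\delta u.
\end{equation}

\subsection{The $b$-function of an ideal}\label{subsec:bfun}
Take one variable $s_K$ for each generator $f_K$, and put $\ul s=(s_K)$ and
$s=|\ul s|$. The ring $\D[\ul s]$ acts on $S_{\prod f_K}[\ul s]\cdot f^{\ul s}$ by
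formal differentiation of the symbol $f^{\ul s}$. Consider the polynomials $b(s)$
that satisfy an equation
\begin{equation}\label{eq:BMS}
b(s)\,f^{\ul s}=\sum_{|\ul c|=1}P_{\ul c}\cdot
\prod_{c_K<0}\binom{s_K}{-c_K}\cdot f^{\ul s+\ul c},
\qquad P_{\ul c}\in\D[\ul s],
\end{equation}
where the sum is over finitely many tuples of integers $\ul c=(c_K)$. The monic one
of least degree is $b_I(s)$ \cite[Sec.~2.10]{BMS}. It is independent of the chosen
generators of $I$ \cite[Thm.~2.5]{BMS}. We will work directly with (\ref{eq:BMS}).

\section{Bounding the $b$-function}\label{sec:bounds}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\beta(s)f^{\ul s}\in\sum_K\D[\ul s]\cdot f_Kf^{\ul s}$. In particular,
$\beta(s)$ satisfies an equation of the form (\ref{eq:BMS}).
\end{proposition}

\begin{proof}
For $0\leq k\leq n$, let $\mathcal{M}_k$ be the $\D[\ul s]$-module generated by the
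elements $\varphi f^{\ul s}$, where $\varphi$ runs over all $k$-minors of $x$. We
want $\beta(s)\mathcal{M}_0\subseteq\mathcal{M}_n$, so it is enough to prove that
\[(s+m-\eps k)\,\mathcal{M}_k\subseteq\mathcal{M}_{k+1}\qquad\text{for }0\leq k<n.\]
Let $\varphi$ be a $k$-minor. Renumbering rows and columns (simultaneously in case
(P)) only permutes the minors up to sign, so we may assume that $\varphi=p(A)$ as in
Section~\ref{subsec:schur}. By Lemma~\ref{lem:schur}(b), the vector field
$\sum_a z_a\p_{z_a}$ multiplies $\varphi f^{\ul s}$ by $n's$. Hence (\ref{eq:euler})
gives
\[\sum_a\p_{z_a}\cdot(\varphi z_a)f^{\ul s}=n'(s+m')\cdot\varphi f^{\ul s}.\]
The left side lies in $\mathcal{M}_{k+1}$, because $\p_{z_a}\in\D$ and $\varphi z_a$
is a $(k+1)$-minor by Lemma~\ref{lem:schur}(a).
\end{proof}

\subsection{A non-zero integral}
Let $f_0=f_{[\ell]}$. For $i\in[m-\ell]$ and $j\in[\ell]$, let $f_{ij}$ be the
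$n$-minor with rows $([\ell]\setminus\{j\})\cup\{\ell+i\}$. We define
\begin{equation}\label{eq:h}
h=f_0^{-m}\cdot\prod_{i,j}\frac{f_0}{f_{ij}}.
\end{equation}
This is a Laurent monomial in the $n$-minors, and its exponents add up to $-m$. For
$n=1$ it is the inverse of the product of all the coordinates, and the next
statement comes down to $\oint dt/t\neq 0$.

\begin{proposition}\label{prop:integral}
There is a compact oriented submanifold $\Gamma\subset X_{m,n}$, without boundary
and of real dimension $mn$, such that no $f_K$ has a zero on $\Gamma$ and
$\int_\Gamma h\,dx\neq 0$.
\end{proposition}

\begin{proof}
We first separate the variables. Let $W$ be the space of $\ell\times\ell$ matrices,
skew-symmetric in case (P). A matrix $x$ with $f_0(x)\neq 0$ can be written uniquely
as
\[x=\begin{pmatrix}\Id\\ y\end{pmatrix}*v,\qquad\text{that is,}\qquad
x=\begin{pmatrix}v\\ yv\end{pmatrix}\quad\text{or}\quad
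x=\begin{pmatrix}v&vy^t\\ yv&0\end{pmatrix},\]
with $v\in W$ invertible and $y$ of size $(m-\ell)\times\ell$. Up to sign, the
coordinates of $x$ are those of $v$ and the entries of $yv$, so
$dx=\pm\det(v)^{m-\ell}\,dv\wedge dy$. By (\ref{eq:CB}), each $f_K$ is $\pm p(v)$
times the determinant of a square (possibly empty) submatrix of $y$. In particular
$f_0=p(v)$ and $f_{ij}=\pm p(v)y_{ij}$. As $\det(v)=p(v)^\eps$, we obtain
\begin{equation}\label{eq:split}
h\,dx=\pm\,\omega\wedge\bigwedge_{i,j}\frac{dy_{ij}}{y_{ij}},\qquad
\omega=\frac{dv}{p(v)^e},
\end{equation}
where $e=n$ in case (M) and $e=2n-1$ in case (P).

For the variable $y$ we take a torus $T=\{|y_{ij}|=r_{ij}\}$ on which the product
$G(y)$ of the determinants of all square submatrices has no zero. To find one, choose
real weights $\lambda_{ij}$ that give distinct weights to the monomials of $G$, and
let $r_{ij}=t^{\lambda_{ij}}$ with $t\gg0$. One term of $G$ then dominates the sum of
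the others. (If $m=\ell$, then $T$ is a point.)

For the variable $v$ we take the orbit $\Sigma=U(\ell)*v_0\subset W$ of the unitary
group, where $v_0=\Id$ in case (M) and
$v_0=\left(\begin{smallmatrix}0&\Id\\-\Id&0\end{smallmatrix}\right)$ in case (P). It
is a compact manifold, and it consists of unitary matrices. We make two observations.
\begin{itemize}
\item \emph{The form $\omega$ is $U(\ell)$-invariant.} Indeed $p(g*v)=\det(g)p(v)$,
while the linear map $v\mapsto g*v$ has determinant $\det(g)^e$. The latter is clear
for diagonal $g$, and unitary matrices are diagonalizable.
\item \emph{The tangent space $V$ of $\Sigma$ at $v_0$ satisfies
$W=V\oplus\sqrt{-1}\,V$.} Write
$\mathfrak{gl}_\ell=\mathfrak u\oplus\sqrt{-1}\,\mathfrak u$, where $\mathfrak u$
consists of the skew-Hermitian matrices. Then $V$ is the image of $\mathfrak u$ under
a surjective $\C$-linear map $\mathfrak{gl}_\ell\to W$, namely $\xi\mapsto\xi$ in
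case (M) and $\xi\mapsto\xi v_0-(\xi v_0)^t$ in case (P). Hence $V+\sqrt{-1}\,V=W$.
The sum is direct because $\Sigma\subseteq U(\ell)$ gives $V\subseteq\mathfrak u\,v_0$.
\end{itemize}
By the second observation, a real basis of $V$ is a complex basis of $W$. So
$\omega|_\Sigma$ has top degree and is non-zero at $v_0$. Choose $\kappa\in\C^*$ such
that $\kappa\,\omega|_\Sigma$ is real at $v_0$. By the first observation, it is then
real and non-zero at every point of $\Sigma$. It is therefore a volume form, which
orients $\Sigma$ and has positive integral.

Let $\Gamma=\Sigma\times T$ in the coordinates $(v,y)$. No $f_K$ has a zero on
$\Gamma$, and (\ref{eq:split}) gives
\[\int_\Gamma h\,dx=\pm(2\pi\sqrt{-1})^{\ell(m-\ell)}\int_\Sigma\omega\neq 0.\qedhere\]
\end{proof}

\subsection{The lower bound}
Fix $0\leq k<n$ and use the notation of Section~\ref{subsec:schur}. Let $Q$ be the
localization of $S_\varphi=R[z]$ at the product $q(z)$ of the $n'$-minors of $z$. It
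is a $\D$-submodule of the field of rational functions on $X_{m,n}$. We grade $Q$ by
the degree in $z$, and we let $Q^+$ be the sum of its components of degree greater
than $-m'n'$. We write $h(z)$ for the function (\ref{eq:h}) on $X_{m',n'}$.

\begin{lemma}\label{lem:notin}
The element $\varphi^{-m'}h(z)$ of $Q$ does not belong to $\D\cdot Q^+$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset X_{m',n'}$ be given by Proposition~\ref{prop:integral}. Since
$Q=R\otimes_\C\C[z,q^{-1}]$ and $q$ has no zero on $\Gamma$, there is an $R$-linear map
\[\rho:Q\longrightarrow R,\qquad \rho(u)=\int_\Gamma u\,dz.\]
It satisfies $\rho(\varphi^{-m'}h(z))\neq 0$, so it suffices to show that $\rho$
vanishes on $\D\cdot Q^+$.

The form $(\p_{z_a}u)\,dz$ is exact, so $\rho(\p_{z_a}u)=0$ for all $u\in Q$ by
Stokes' theorem. By (\ref{eq:euler}), $\rho$ then kills every homogeneous element of
degree other than $-m'n'$. In particular $\rho(Q^+)=0$.

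Now express an operator $P\in\D$ in the coordinates $(w,z)$, and move the derivatives
$\p_{z_a}$ to the left. We get $P=P'+\sum_a\p_{z_a}P_a$, where $P'$ and the $P_a$ have
coefficients in $R[z]$, and $P'$ involves derivatives with respect to $w$ only. These
derivatives preserve the degree in $z$, and multiplication by an element of $R[z]$
cannot lower it. Thus $P'Q^+\subseteq Q^+$, and $\rho(Pu)=\rho(P'u)=0$ for every
$u\in Q^+$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $b(s)$ satisfies (\ref{eq:BMS}), then $b(-m+\eps k)=0$ for $0\leq k<n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:schur}(a), the $f_K$ with $K\supseteq[\eps k]$ are exactly the
products of $\varphi$ with the $n'$-minors of $z$. They are therefore units in $Q$,
and
\[\varphi^{-m'}h(z)=f^{\ul\alpha}\]
for a tuple of integers $\ul\alpha$ with $|\ul\alpha|=-m'$ and with $\alpha_K=0$ for
all $K\not\supseteq[\eps k]$.

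Substitute $\ul s=\ul\alpha$ in (\ref{eq:BMS}), to get an identity of rational
functions. If $c_K<0$ for some $K\not\supseteq[\eps k]$, then the term indexed by
$\ul c$ disappears, because $\binom{0}{-c_K}=0$. In each of the remaining terms, only
units of $Q$ have negative exponents in $f^{\ul\alpha+\ul c}$. So
$f^{\ul\alpha+\ul c}$ lies in $Q$, and by Lemma~\ref{lem:schur}(b) it is homogeneous
of degree $n'(1-m')>-m'n'$. We conclude that
\[b(-m')\cdot\varphi^{-m'}h(z)\in\D\cdot Q^+,\]
and Lemma~\ref{lem:notin} forces $b(-m')=0$.
\end{proof}

\section{Bernstein--Sato polynomials for minors and Pfaffians}\label{sec:main}

\begin{theorem}\label{thm:main}
In both cases (M) and (P), we have $b_I(s)=\prod_{k=0}^{n-1}(s+m-\eps k)$.
\end{theorem}

\begin{proof}
The product $\beta(s)$ satisfies (\ref{eq:BMS}) by Proposition~\ref{prop:upper}. Its
roots are distinct, so by Proposition~\ref{prop:lower} it divides every polynomial
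that satisfies (\ref{eq:BMS}).
\end{proof}

The factors are $s+m,s+m-1,\dots,s+m-n+1$ in case (M), and
$s+2n+1,s+2n-1,\dots,s+3$ in case (P). This proves the two theorems of the
Introduction.

For $\alpha\in\Z$, let $F_\alpha$ be the $\D$-module generated by the Laurent
monomials $f^{\ul\alpha}$ with $|\ul\alpha|=\alpha$, so that
$F_{\alpha+1}\subseteq F_\alpha$. Case (M) of the next statement is
\cite[Conj.~4.2]{LRWW}, which was left open there for $m>n+1$.

\begin{corollary}\label{cor:conj}
The inclusion $F_{-m+1}\subseteq F_{-m}$ is strict.
\end{corollary}

\begin{proof}
Take $k=0$ in Lemma~\ref{lem:notin}. The generators of $F_{-m+1}$ have degree
$n-mn$, so they lie in $Q^+$. Hence $h$ belongs to $F_{-m}$ but not to $F_{-m+1}$.
\end{proof}

\begin{remark}
In \cite[Sec.~5]{LRWW}, the Strong Monodromy Conjecture for $I$ is deduced from the
formula for $b_I(s)$ by means of a log resolution with divisors $E_0,\dots,E_{n-1}$.
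The order of $I$ along $E_k$ is $n'$, and the log discrepancy of $E_k$ is $m'n'$. So
the linear form $n's+m'n'$ which $E_k$ contributes to the denominator of the
topological zeta function is precisely the one that Euler's identity produces in
Proposition~\ref{prop:upper}.
\end{remark}

\end{document}
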